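\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\noindent{\bf Proof. }}{\hfill$\Box$\par\medskip}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\CV}{{\mathcal V}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\dir}{\operatorname{dir}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\a}{{\mathfrak a}}
\renewcommand{\c}{{\mathfrak c}}
\renewcommand{\t}{{\mathfrak t}}
\newcommand{\f}{{\mathfrak f}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\p}{{\mathfrak p}}

\title{A short proof of the local Euler-Maclaurin formula for polytopes}
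\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

An Euler-Maclaurin formula evaluates a sum over lattice points by means of
integrals. For a rational convex polytope $\p\subset\R^d$ and a polynomial
$h$, the formulas considered here have one term for each face $\f$ of $\p$:
\begin{equation}\label{intro-EM}
\sum_{x\in\p\cap\Z^d}h(x)=\sum_{\f}\int_\f D(\p,\f)\cdot h .
\end{equation}
The $D(\p,\f)$ are constant coefficient differential operators, possibly of
infinite order. For a segment with integral ends, the model is
$$
\sum_{x=a}^{b}h(x)=\int_a^b h(x)\,dx+\frac{h(a)+h(b)}{2}
+\frac{h'(b)-h'(a)}{12}+\cdots .
$$

Formula (\ref{intro-EM}) is called \emph{local} if $D(\p,\f)$ is determined
by the transverse cone $\t(\p,\f)$, taken up to lattice translations. For
$h=1$, local formulas are due to McMullen \cite{McM}, Morelli \cite{Mo}, and
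Pommersheim and Thomas \cite{PT}. Berline and Vergne \cite{BV} found one for
all $h$ and all rational polytopes. Given a scalar product, they define a
function $\mu(\a)$ for each affine cone $\a$ through the recursion
\begin{equation}\label{intro-mu}
S(\a)=\sum_{\f}\mu(\t(\a,\f))\,I(\f),
\end{equation}
where $S$ and $I$ denote the sum and the integral of $e^{\la\xi,x\ra}$, and
they take $\mu(\t(\p,\f))$ as the symbol of $D(\p,\f)$. Their main theorem
has two substantial assertions: $\mu(\a)$ is \textbf{analytic} at $\xi=0$,
and $\mu$ is a \textbf{valuation} on the cones with a given vertex. In this
article we give a short proof of the whole theorem.

\medskip
The proof in \cite{BV} begins with the valuation property. This is reduced
to the cut of a cone by a hyperplane, and then checked face by face, in four
cases. A subdivision into unimodular cones and a computation of residues
then give analyticity. An exposition is in Barvinok's book \cite{Ba08}, and
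Garoufalidis and Pommersheim \cite{GP} extended the method to complement
maps. Fischer and Pommersheim \cite{FP} gave an algebraic construction for
integral polytopes, also based on unimodular subdivisions.

Guo, Paycha and Zhang \cite{GPZ1,GPZ2} identified $\mu$ with the holomorphic
part of $S$, for a decomposition of the space of meromorphic germs with
linear poles. In the appendix of \cite{BV2}, Berline and Vergne adopted this
as the definition, and obtained a simpler proof of (\ref{intro-mu}) which
applies directly to any cone. That proof is the closest to ours. It makes
the valuation property evident, but the holomorphic part has to be
constructed first, from a direct sum decomposition of the rational functions
with poles on a hyperplane arrangement \cite[Theorem 7.3]{BV2}.

\medskip
Our proof needs no such decomposition, no unimodular subdivision and no
analysis of cuts. We keep the recursion (\ref{intro-mu}) and take two
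elementary limits.

The first limit gives analyticity. If $v$ is the primitive vector on an edge
of $\a$, the lattice points of $\a\setminus(v+\a)$ are in bijection with
those of the projection of $\a$ along $v$. It follows that the residue of
(\ref{intro-mu}) on the hyperplane $\la\xi,v\ra=0$ is the same relation for
the projected cone, so that $\mu(\a)$ has no pole there.

The second limit \emph{deduces the valuation property from analyticity}.
Given a linear relation between functions $S(\a)$, we expand it by
(\ref{intro-mu}) and group the faces according to their direction $L$. When
$\xi$ approaches $L^\perp$, the group of a maximal $L$ is more singular than
all the others, unless it is zero. So each group is zero, and the group of
$L=\{0\}$ is the required relation between the functions $\mu(\a)$.

\medskip
Several ingredients are borrowed. The recursion, the cancellation of
residues along an edge, and the passage from cones to polytopes come from
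\cite{BV}. Residue formulas for general cones are known \cite{BBDKV}, and in
view of \cite{BV2} we claim no novelty for treating all cones at once. The
statement of Proposition \ref{relations} also follows from the description
of $\mu$ as a holomorphic part, and isolating the most singular term along a
subspace is a familiar device for hyperplane arrangements \cite{BrV}. Our
contribution is to show that the two limits, taken in this order, prove
everything. Apart from elementary convexity, we quote only the classical
Theorem \ref{classical}, and Barvinok's algorithm for the statement on
computability.

\section{Definitions and notations}

We follow the notations of \cite{BV}. A \emph{rational space} is a finite
dimensional real vector space $W$ with a lattice $\Lambda$. All subspaces
and polyhedra of $W$ are understood to be rational, and polyhedra are convex
and nonempty. For a subspace $L$, the lattice $L\cap\Lambda$ normalizes the
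Lebesgue measure on $L$ and on its translates. The quotient $W/L$ carries
the image of $\Lambda$, and its dual is $L^\perp\subset W^*$.

We write $\CF(\p)$ and $\CV(\p)$ for the sets of nonempty faces and of
vertices of a polyhedron $\p$, and $\chi(\p)$ for its characteristic
function. The subspace parallel to the affine span of $\p$ is $\lin(\p)$.

A \emph{cone} is generated by finitely many lattice vectors. An \emph{affine
cone} is a set $\a=s+\c$, where $s$ is a rational point and $\c=\dir(\a)$ is
a cone. It is \emph{pointed} if it contains no line. In that case, the
primitive lattice vectors on the edges of $\c$ are called the \emph{edge
generators} of $\a$. No two of them are proportional.

\begin{definition}
Let $\f$ be a face of a polyhedron $\p$, and let $x$ lie in the relative
interior of $\f$. The transverse cone $\t(\p,\f)$ is the image of
$x+\R_+(\p-x)$ in $W/\lin(\f)$.
\end{definition}

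This is a pointed affine cone, independent of $x$. If $\p$ is an affine
cone, it is simply the image of $\p$. We shall use two standard facts.

\smallskip
\noindent (F1) Let $\g$ be a face of $\p$. The faces of $\t(\p,\g)$ are the
cones $\t(\f,\g)$, one for each face $\f\supset\g$ of $\p$. The transverse
cone of $\t(\p,\g)$ along $\t(\f,\g)$ is $\t(\p,\f)$.

\smallskip
\noindent (F2) A pointed cone can be triangulated without adding edges.

\smallskip
Let $\CH(W^*)$ be the ring of germs of analytic functions at $0\in W^*$ with
rational Taylor coefficients. We equip $W$, hence $W^*$, with a rational
scalar product. Each subspace $L^\perp$ inherits it, so that $W/L$ is a
space of the same kind as $W$. \emph{A function on $L^\perp$ is always
extended to $W^*$ by orthogonal projection.} This maps $\CH(L^\perp)$ into
$\CH(W^*)$. If $L\subset K$, extending from $K^\perp$ to $W^*$ and then
restricting to $L^\perp$ is the same as extending from $K^\perp$ to
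$L^\perp$.

\section{Meromorphic functions attached to polyhedra}

The functions $S$ and $I$ and property {\it (a)} below are due to Lawrence
\cite{La} and to Khovanskii and Pukhlikov \cite{KP}. Property {\it (b)} is
Brion's theorem \cite{Br}. See also \cite{BP,Ba08}.

\begin{theorem}\label{classical}
If the polyhedron $\p\subset W$ contains no line, then
$$
S(\p)(\xi)=\sum_{x\in\p\cap\Lambda}e^{\la\xi,x\ra},\qquad
I(\p)(\xi)=\int_\p e^{\la\xi,x\ra}\,dx
$$
converge on a nonempty open subset of $W^*$ and have meromorphic
continuations. Here $dx$ is the Lebesgue measure of the affine span of $\p$.
Put $S(\p)=I(\p)=0$ if $\p$ contains a line. Then:

(a) $\sum_i r_i\chi(\p_i)=0$ implies $\sum_i r_iS(\p_i)=0$.

(b) $S(\p)=\sum_{s\in\CV(\p)}S(\t(\p,s))$ and
$I(\p)=\sum_{s\in\CV(\p)}I(\t(\p,s))$.
\end{theorem}

Let $\a=s+\c$ be a pointed affine cone with edge generators
$v_1,\dots,v_n$. As in \cite{BBDKV}, we put
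$$
M(\a)(\xi)=e^{-\la\xi,s\ra}S(\a)(\xi).
$$
Both $M(\a)$ and $I(\c)$ are of the form
\begin{equation}\label{laplace}
\Phi(\xi)=\int_\c e^{\la\xi,x\ra}\,dm(x)
\qquad(\la\xi,v_j\ra<0\mbox{ for all }j),
\end{equation}
where $m$ is the counting measure of $\Lambda-s$ in the first case, and the
Lebesgue measure of $\lin(\c)$ in the second. In both cases $m$ is invariant
under translation by each $v_j$.

\begin{lemma}\label{poles}
The product $M(\a)\prod_j\la\xi,v_j\ra$ lies in $\CH(W^*)$. The function
$I(\c)$ is a rational linear combination of fractions
$\prod_{j\in J}\la\xi,v_j\ra^{-1}$, where $(v_j)_{j\in J}$ is a basis of
$\lin(\c)$.
\end{lemma}
\begin{proof}
By (F2), $\c$ is a disjoint union of relatively open simplicial cones
$\sum_{j\in J}\,]0,\infty[\,v_j$, including $\{0\}$ for $J=\emptyset$. Such
a cone is tiled by the translates of $B_J=\sum_{j\in J}\,]0,1]\,v_j$ under
$\sum_{j\in J}\N v_j$. Its contribution to $M(\a)$ is therefore the finite
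sum $\sum_{x\in B_J\cap(\Lambda-s)}e^{\la\xi,x\ra}$ divided by
$\prod_{j\in J}(1-e^{\la\xi,v_j\ra})$. Its contribution to $I(\c)$ is
$\vol(B_J)\prod_{j\in J}(-\la\xi,v_j\ra)^{-1}$ if $|J|=\dim\c$, and zero
otherwise.
\end{proof}

If $\Phi\prod_j\la\xi,v_j\ra$ is analytic near $0$ and $v$ is one of the
$v_j$, we write $\Res_v\Phi$ for the restriction of $\la\xi,v\ra\Phi(\xi)$
to $v^\perp$. It is a meromorphic germ on $v^\perp=(W/\R v)^*$.

\begin{lemma}\label{residues}
Let $v$ be an edge generator of $\a$ and let $\pi:W\to W/\R v$ be the
projection. Then
$$
\Res_vM(\a)=-M(\pi\a),\qquad \Res_vI(\c)=-I(\pi\c).
$$
\end{lemma}
\begin{proof}
We treat both cases through (\ref{laplace}). Let $\c'=\c\setminus(v+\c)$. As
$\c$ is pointed, the fibre of $\c$ over $y\in\pi\c$ is a half-line
$x+\R_+v$, so the fibre of $\c'$ is $x+[0,1[\,v$. As $v$ is primitive, this
segment has length $1$. It contains exactly one point of $\Lambda-s$ if
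$y\in\pi(\Lambda-s)$, and none otherwise. Hence $\pi$ carries $m|_{\c'}$ to
the measure on $\pi\c$ which defines $M(\pi\a)$, respectively $I(\pi\c)$.

Take a small $\xi\in v^\perp$ which is negative on the other edge
generators. Since $\R_+v$ is a face of $\c$, these $\xi$ fill a nonempty
open subset of $v^\perp$. Take $\eta$ negative on all the $v_j$, and put
$\xi_t=\xi+t\eta$ for $t>0$. The invariance of $m$ gives
$$
(1-e^{\la\xi_t,v\ra})\,\Phi(\xi_t)=\int_{\c'}e^{\la\xi_t,x\ra}\,dm(x).
$$
When $t$ decreases to $0$, the left side tends to $-\Res_v\Phi(\xi)$. By
monotone convergence, the right side tends to
$\int_{\c'}e^{\la\xi,x\ra}dm(x)$, which is $M(\pi\a)(\xi)$, respectively
$I(\pi\c)(\xi)$.
\end{proof}

\section{The main construction}

\begin{definition}\label{defmu}
For a pointed affine cone $\a\subset W$, the meromorphic germ $\mu(\a)$ on
$W^*$ is defined, by induction on $\dim W$, by
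\begin{equation}\label{recursion}
M(\a)=\sum_{\f\in\CF(\a)}\mu(\t(\a,\f))\,I(\dir\f).
\end{equation}
For an affine cone containing a line, $\mu(\a)=0$.
\end{definition}

This makes sense because the vertex contributes $\mu(\a)$ itself to
(\ref{recursion}), while the other transverse cones lie in spaces of smaller
dimension. For $W=\{0\}$ it reads $\mu(\{0\})=1$.

\begin{proposition}\label{analytic}
For every pointed affine cone $\a\subset W$, we have $\mu(\a)\in\CH(W^*)$.
\end{proposition}
\begin{proof}
We argue by induction on $\dim W$. Let $v_1,\dots,v_n$ be the edge
generators of $\a$. By (\ref{recursion}), Lemma \ref{poles} and the
induction hypothesis, $H=\mu(\a)\prod_j\la\xi,v_j\ra$ lies in $\CH(W^*)$.

Let $v$ be one of the $v_j$, with projection $\pi:W\to W/\R v$, and take
$\Res_v$ of (\ref{recursion}). For $\dim\f>0$, the factor $\mu(\t(\a,\f))$
is analytic, and $I(\dir\f)$ has no pole along $v^\perp$ unless
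$v\in\dir\f$. By (F1), the faces with $v\in\dir\f$ correspond bijectively to
the faces $\pi\f$ of $\pi\a$, with the same transverse cones. So Lemma
\ref{residues} gives
$$
-M(\pi\a)=\Res_v\mu(\a)-\sum_{\g\in\CF(\pi\a)}\mu(\t(\pi\a,\g))\,I(\dir\g).
$$
The last sum is $M(\pi\a)$, by (\ref{recursion}) for $\pi\a$. Thus
$\Res_v\mu(\a)=0$, and $H$ vanishes on $v^\perp$. It follows that $H$ is
divisible in $\CH(W^*)$ by each of the pairwise non-proportional forms
$\la\xi,v_j\ra$, hence by their product.
\end{proof}

\begin{proposition}\label{relations}
Let $\a_i$ be finitely many pointed affine cones in $W$, and let $r_i\in\R$.
If $\sum_ir_iM(\a_i)=0$, then $\sum_ir_i\mu(\a_i)=0$.
\end{proposition}
\begin{proof}
For a subspace $K$ of $W$, put
$$
F_K=\sum_ir_i\sum_{\f\in\CF(\a_i),\ \lin(\f)=K}\mu(\t(\a_i,\f))\,I(\dir\f).
$$
Then $\sum_KF_K=0$ by (\ref{recursion}), and
$F_{\{0\}}=\sum_ir_i\mu(\a_i)$. We show that every $F_K$ is zero. If not,
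choose $L$ of largest dimension with $F_L\neq0$.

Take a small $\xi\in W^*$, with orthogonal projection $\xi'$ on $L^\perp$,
and put $\xi_t=\xi'+t(\xi-\xi')$ for $0<t\leq1$. We choose $\xi$ generic, so
that $F_L(\xi)\neq0$ and, for each edge generator $v$ of each $\a_i$,
$$
\la\xi_t,v\ra=t\la\xi,v\ra\neq0\ \mbox{ if }v\in L,\qquad
\lim_{t\to0}\la\xi_t,v\ra=\la\xi',v\ra\neq0\ \mbox{ if }v\notin L.
$$

In $F_L$, the factors $\mu$ depend only on $\xi'$, and by Lemma \ref{poles}
the factors $I$ are homogeneous of degree $-\dim L$ in $\xi|_L$. Hence
$$
F_L(\xi_t)=t^{-\dim L}F_L(\xi).
$$
Now let $K\neq L$ with $F_K\neq0$. By Proposition \ref{analytic} and Lemma
\ref{poles}, $F_K$ is a sum of analytic functions divided by products
$\prod_j\la\xi,v_j\ra$, where the $v_j$ are edge generators forming a basis
of $K$. At most $\dim(K\cap L)$ of these $v_j$ lie in $L$, so
$$
F_K(\xi_t)=O(t^{-\dim(K\cap L)})\qquad(t\to0).
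$$
By the choice of $L$, we have $\dim(K\cap L)<\dim L$. Multiplying
$\sum_KF_K(\xi_t)=0$ by $t^{\dim L}$ and letting $t\to0$, we get
$F_L(\xi)=0$, a contradiction.
\end{proof}

The theorems of Berline and Vergne now follow.

\begin{theorem}\label{main}
Let $V$ be a rational space with a rational scalar product. There is one and
only one way to assign a germ $\mu(\a)$ to each affine cone $\a$ in each
rational quotient $W$ of $V$, subject to these conditions:

(a) $\mu(\a)\in\CH(W^*)$.

(b) $\mu(\{0\})=1$ when $W=\{0\}$.

(c) $\mu(\a)=0$ when $\a$ contains a line.

(d) $S(\a)=\sum_{\f\in\CF(\a)}\mu(\t(\a,\f))\,I(\f)$ for every $\a$.
\end{theorem}
\begin{proof}
If $\a$ is pointed with vertex $s$, then {\it (d)} is (\ref{recursion})
multiplied by $e^{\la\xi,s\ra}$. If $\a$ contains a line, so do all its
faces, and both sides of {\it (d)} vanish. So {\it (b)}, {\it (c)},
{\it (d)} are equivalent to Definition \ref{defmu}, and {\it (a)} is
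Proposition \ref{analytic}.
\end{proof}

\begin{theorem}\label{mainplus}
The functions $\mu(\a)$ satisfy:

(a) $\mu(x+\a)=\mu(\a)$ for $x\in\Lambda$.

(b) $\mu(g\a)({}^tg^{-1}\xi)=\mu(\a)(\xi)$ for every linear isometry $g$ of
$W$ with $g\Lambda=\Lambda$.

(c) Let $W=W_1\oplus W_2$ be an orthogonal sum of rational spaces, so that
$\Lambda=\Lambda_1\oplus\Lambda_2$. Then
$\mu(\a_1+\a_2)=\mu(\a_1)\mu(\a_2)$ for affine cones $\a_i\subset W_i$.

(d) If the cones $\c_i\subset W$ satisfy $\sum_ir_i\chi(\c_i)=0$, then
$\sum_ir_i\mu(s+\c_i)=0$ for every rational point $s$.

(e) $S(\p)=\sum_{\f\in\CF(\p)}\mu(\t(\p,\f))\,I(\f)$ for every polyhedron
$\p\subset W$.
\end{theorem}
\begin{proof}
In {\it (a)}, {\it (b)}, {\it (c)} and {\it (e)}, both sides vanish if one
of the cones or polyhedra contains a line, so we exclude this case.

{\it (a)} Since $M(x+\a)=M(\a)$, Proposition \ref{relations} applies.

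{\it (b)} Definition \ref{defmu} refers only to the lattice and the scalar
product, so it commutes with the isomorphisms which preserve both.

{\it (c)} The faces of $\a_1+\a_2$ are the sums $\f_1+\f_2$, with transverse
cones the orthogonal sums $\t(\a_1,\f_1)+\t(\a_2,\f_2)$, and $M$ and $I$ are
multiplicative. Compare (\ref{recursion}) for $\a_1+\a_2$ with the product
of the relations (\ref{recursion}) for $\a_1$ and $\a_2$. The left sides
agree. By induction on $\dim W$, so do the terms with $\dim(\f_1+\f_2)>0$.
Hence the vertex terms agree.

{\it (d)} By Theorem \ref{classical}{\it (a)}, $\sum_ir_iS(s+\c_i)=0$.
Discard the cones containing a line, for which $S=\mu=0$, multiply by
$e^{-\la\xi,s\ra}$, and apply Proposition \ref{relations}.

{\it (e)} Apply Brion's theorem to $\p$, and expand each term by Theorem
\ref{main}{\it (d)} and (F1). This gives
$$
S(\p)=\sum_{s\in\CV(\p)}\ \sum_{\f\ni s}\mu(\t(\p,\f))\,I(\t(\f,s))
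=\sum_{\f\in\CF(\p)}\mu(\t(\p,\f))\sum_{s\in\CV(\f)}I(\t(\f,s)).
$$
The inner sum on the right is $I(\f)$, by Brion's theorem for $\f$.
\end{proof}

\begin{theorem}\label{computable}
For fixed $d$ and $m$, the Taylor polynomial of order $m$ of $\mu(\a)$, for
an affine cone $\a\subset\R^d$, can be computed in polynomial time.
\end{theorem}
\begin{proof}
For fixed $d$, Barvinok's algorithm \cite{Ba94,BP} writes $\chi(\dir\a)$, in
polynomial time, as a signed sum of characteristic functions of cones
generated by parts of bases of $\Z^d$. By Theorem \ref{mainplus}{\it (d)},
we may thus assume that $\a=\sum_{j\leq d}s_jv_j+\sum_{j\leq k}\R_+v_j$,
where $v_1,\dots,v_d$ is a basis of $\Z^d$. With $y_j=\la\xi,v_j\ra$, we
have
$$
M(\a)=\prod_{j\leq k}\frac{e^{(\lceil s_j\rceil-s_j)y_j}}{1-e^{y_j}}
$$
if $s_{k+1},\dots,s_d$ are integers, and $M(\a)=0$ otherwise. Each
$I(\dir\f)$ is a product of factors $-1/y_j$, and the $2^k$ transverse cones
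are of the same type as $\a$. After multiplication by $y_1\cdots y_k$,
relation (\ref{recursion}) gives $\mu(\a)$ to order $m$ from the other
$\mu(\t(\a,\f))$ to order $m+d$. The recursion has depth at most $d$, so it
takes a bounded number of operations on rational numbers.
\end{proof}

\section{Local Euler-Maclaurin formula}

Let $\f$ be a face of a polyhedron $\p\subset V$. We regard
$\mu(\t(\p,\f))$ as an element of $\CH(V^*)$.

\begin{definition}
$D(\p,\f)$ is the differential operator on $V$ obtained by substituting
$\partial/\partial x$ for $\xi$ in the Taylor series of $\mu(\t(\p,\f))$.
\end{definition}

This operator has rational coefficients and differentiates only in
directions orthogonal to $\f$. It is local by Theorem
\ref{mainplus}{\it (a)}, and computable by Theorem \ref{computable}. Only
finitely many of its terms act on a given polynomial.

\begin{theorem}[Local Euler-Maclaurin formula]
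For every rational polytope $\p\subset V$ and every polynomial $h$ on $V$,
$$
\sum_{x\in\p\cap\Lambda}h(x)=\sum_{\f\in\CF(\p)}\int_\f D(\p,\f)\cdot h,
$$
each face carrying the Lebesgue measure normalized by
$\Lambda\cap\lin(\f)$.
\end{theorem}
\begin{proof}
As $\p$ is bounded, Theorem \ref{mainplus}{\it (e)} is an identity between
functions analytic near $\xi=0$:
$$
\sum_{x\in\p\cap\Lambda}e^{\la\xi,x\ra}
=\sum_{\f\in\CF(\p)}\int_\f\mu(\t(\p,\f))(\xi)\,e^{\la\xi,x\ra}\,dx .
$$
The part of degree $k$ in $\xi$ of the integrand is
$D(\p,\f)\cdot\la\xi,x\ra^k/k!$. So the formula holds for the powers of
linear forms, and these span the polynomials.
\end{proof}

\section{An example in dimension 2}

Take $\Z^2\subset\R^2$ with the standard scalar product. Let $\c$ be the
cone generated by $v_1=(1,1)$ and $v_2=(1,-1)$, which is not unimodular.
With $y_j=\la\xi,v_j\ra$,
$$
M(\c)=\frac{1+e^{(y_1+y_2)/2}}{(1-e^{y_1})(1-e^{y_2})},\qquad
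I(\c)=\frac{2}{y_1y_2}.
$$
The residues along $v_1$ are $-1/(1-e^{y_2/2})$ and $2/y_2$. This agrees
with Lemma \ref{residues}, because the lattice of $\R^2/\R v_1$ is generated
by the image of $v_2/2$. Put
$$
\beta(y)=\frac{1}{1-e^y}+\frac1y,\qquad
\gamma(y)=\frac{e^{y/2}}{1-e^y}+\frac1y .
$$
These functions are analytic at $0$, and $\beta(y)+\gamma(y)=\beta(y/2)$.
Relation (\ref{recursion}) gives
$$
\mu(\c)=M(\c)+\frac{\beta(y_2/2)}{y_1}+\frac{\beta(y_1/2)}{y_2}
-\frac{2}{y_1y_2}=\beta(y_1)\beta(y_2)+\gamma(y_1)\gamma(y_2).
$$
The term $\gamma(y_1)\gamma(y_2)$ shows that the lattice has to split in
Theorem \ref{mainplus}{\it (c)}. We find $\mu(\c)(0)=\frac14$. For the
square with vertices $(\pm1,0)$ and $(0,\pm1)$, the local formula therefore
counts $2+4\cdot\frac12+4\cdot\frac14=5$ lattice points.

\end{document}
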